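\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\Vars}{\mathcal{V}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ostep}[1]{\xrightarrow{(#1)}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\psteps}{\twoheadrightarrow^{+}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\conv}{\rightleftharpoons}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\up}{{\Uparrow}}
\newcommand{\stb}{\mathrm{st}}

\title{Two Laws Axiomatise Rooted Divergence-Preserving\\ Branching Bisimilarity over Strong Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

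\begin{document}
\maketitle

\begin{abstract}\noindent
On the language with nil, action prefix, choice and unrestricted recursion, rooted
divergence-preserving branching bisimilarity is shown to be the least congruence that contains
strong bisimilarity and satisfies two equations. This gives a complete axiomatisation with no
fixed-point rule and no guardedness conditions. At most three further equations do the same for
each of fifteen coarser bisimulation congruences. As a consequence, for each of the sixteen
semantics it is EXPTIME-complete to decide whether it preserves a given $\mu$-calculus formula
on finite systems.
\end{abstract}

\section{Introduction}

Branching bisimilarity \cite{GW96} disregards internal steps that leave the options of a process
unchanged. Its divergence-preserving variant also records where such steps can go on forever.
That variant is the coarsest congruence for parallel composition that preserves CTL$^*$ without
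the nexttime operator \cite{GLT09b}, and it is used to minimise state spaces before model
checking \cite{MW14}.

The standard setting for the algebraic study of such equivalences is basic CCS with recursion,
whose expressions denote the finite-state processes. Milner axiomatised strong bisimilarity
\cite{Mil84} and observation congruence \cite{Mil89} for this language. Van Glabbeek
\cite{Gla93b} treated branching congruence (see also \cite{LY20}), and Lohrey, D'Argenio and
Hermanns \cite{LDH05} treated divergence-sensitive forms of weak bisimilarity. With an
axiomatisation in view, van Glabbeek, Luttik and Spaninks \cite{GLS20} proved that rooted
divergence-preserving branching bisimilarity is a congruence. Liu and Yu \cite{LY21} then
obtained a complete proof system for it by refining that of \cite{Gla93b}.

These proof systems are not equational. They rest on the unique fixed-point rule, which infers
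$F=\mu X.E$ from $F=E[F/X]$ when $X$ is guarded in $E$. For branching semantics, $\tau$-cycles are
moreover handled by an axiom whose side condition asks for a $\tau$-path, of any length, to the
recursion variable. So they do not tell us whether abstraction from internal activity is
\emph{local}, that is, whether it is generated by finitely many rewrite steps of bounded size.
This matters when one wants to show that some model or property respects the equivalence.
Equations can be checked one by one, whereas the fixed-point rule may fail in the model.

We show that abstraction is local. Rooted divergence-preserving branching bisimilarity is the
least congruence that contains strong bisimilarity and satisfies
\begin{align*}
 \alpha.(\tau.(E+F)+E)&=\alpha.(E+F), \tag{$\ax B$}\\
 \alpha.\mu X.(\tau.(\tau.X+E)+F)&=\alpha.\mu X.(\tau.X+E+F), \tag{$\ax C$}
\end{align*}
where $X$ is a fresh variable. The first law is the branching axiom of \cite{GW96}. The second
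contracts a $\tau$-cycle of length two. Bloom, \'Esik and Taubner \cite{BET93} axiomatised strong
bisimilarity by equations alone, so we obtain a purely equational axiomatisation. Infinitely many
equations are needed for strong bisimilarity \cite{Sew97}, but abstraction and divergence add
only these two schemes. We also give finite bases of this kind for branching, $\eta$-, delay and
weak bisimilarity, each combined with four treatments of divergence.

For observation congruence, equational axiomatisations go back to Bloom and \'Esik \cite{BE94} and
Sewell \cite{Sew95}. There one can saturate a system with transitions until weak bisimilarity
becomes strong bisimilarity. Saturation is unsound in branching semantics, and we use two product
constructions instead. The first runs all states of an equivalence class side by side, and
removes the need for the fixed-point rule. It is related to the merging of two systems of
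equations in \cite{Mil89,Gla93b}, where that rule is what justifies the merge. The second shows
that $\ax B$ alone can rewire a strongly connected set of $\tau$-transitions at will. It can, for
instance, reverse a cycle. This is why a law for cycles of length two is enough.

Locality has an algorithmic consequence. Minimising a system before checking a formula is sound
when the equivalence preserves the formula. Mateescu and Wijs \cite{MW14} give a fragment of the
modal $\mu$-calculus for which this is guaranteed. We show that preservation on finite systems is
EXPTIME-complete for the whole $\mu$-calculus, and thus no harder than satisfiability. The idea of
testing closure under a generating relation comes from the work of Peled, Wilke and Wolper
\cite{PWW98} on linear-time properties.

The new arguments are those of Sections~\ref{sec:acyclic} and~\ref{sec:cycles}, and their
application in Theorem~\ref{thm:exptime}. The soundness proof and the saturation steps adapt
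familiar arguments, and are included so that all sixteen semantics are covered. We do not consider
parallel composition inside recursion. Our derivations can be very large, and we leave open
whether derivations of polynomial size always exist.

\section{Rooted divergence-preserving branching bisimilarity and its relatives}

Fix a non-empty set $A$ of actions, an internal action $\tau\notin A$, and an infinite set $\Vars$
of variables. Put $A_\tau=A\cup\{\tau\}$. \emph{Expressions} are given by
\[
 E ::= \nil \mid X \mid \alpha.E \mid E+E \mid \mu X.E \qquad(\alpha\in A_\tau,\ X\in\Vars),
\]
and are identified up to renaming of bound variables. Substitution avoids capture. We write
$\Delta E$ for $\mu X.(\tau.X+E)$ with $X$ fresh. Transitions carry labels
$\lambda\in A_\tau\cup\Vars$ and are generated by the rules
\[
 \alpha.E\step{\alpha}E \qquad X\step{X}\nil \qquad
 \frac{E\step\lambda E'}{E+F\step\lambda E'}\qquad
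 \frac{F\step\lambda F'}{E+F\step\lambda F'}\qquad
 \frac{E[\mu X.E/X]\step\lambda E'}{\mu X.E\step\lambda E'}.
\]
Using variables as labels lets us treat open expressions directly, as in
\cite[Section 3.1]{GLS20}; it makes no difference for closed ones. If $\lambda$ is a variable $X$,
then $\lambda.E$ stands for $X$.

Let $\sim$ denote strong bisimilarity. We use the following facts from \cite{Mil84,Gla93b}.
Only finitely many expressions and transitions are reachable from an expression. The relation
$\sim$ is a congruence and is closed under substitution. Call a finite system of equations
$V_i=E_i$ ($1\le i\le n$) a \emph{specification} if every free occurrence of a $V_j$ in an $E_i$
lies under a prefix, possibly $\tau$. Then a specification has exactly one solution up to $\sim$.
It can be computed by \emph{elimination}: substitute $\mu V_n.E_n$ for $V_n$ in the other
equations, solve those, and substitute the result into $\mu V_n.E_n$.

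The next lemma is also standard; see \cite[Lemma 3.2 and Corollary 3.3]{GLS20} for the case of one
free variable. Both directions are inductions on derivations.

\begin{lem}\label{lem:steps}
Let $\sigma=[\mu X.E/X]$. The transitions of $G\sigma$ are precisely the transitions
$G\sigma\step\lambda G'\sigma$ with $\lambda\ne X$ such that either $G\step\lambda G'$ (an
\emph{old} transition), or $G\step X\nil$ and $E\step\lambda G'$ (a \emph{new} transition).\qed
\end{lem}

In any labelled transition system, $s\ostep\lambda t$ means that $s\step\lambda t$, or that
$\lambda=\tau$ and $s=t$. We write $s\ssteps t$ if there is a $\tau$-path from $s$ to $t$, and
$s\psteps t$ if there is a non-empty one. A state is \emph{stable} if it has no $\tau$-transition,
and \emph{divergent} if it has an infinite $\tau$-path. A \emph{loop} is a transition
$s\step\tau s$.

\begin{defi}\label{def:bis}
Let $x\in\{b,\eta,d,w\}$ and $y\in\{\Delta,\up,\stb,0\}$. Consider the following conditions on a
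relation $\R$, for all $s\R t$.
\begin{itemize}
\item[(T)] If $s\step\lambda s'$, then there is a path $t\ssteps t_1\ostep\lambda t_2\ssteps t'$
 with $s'\R t'$, such that $s\R t_1$ if $x\in\{b,\eta\}$, and $t_2=t'$ if $x\in\{b,d\}$.
\item[($\Delta$)] If $s=s_0\step\tau s_1\step\tau\cdots$ is an infinite path, then there are $t'$
 and $k$ with $t\psteps t'$ and $s_k\R t'$.
\item[($\up$)] If $s$ is divergent, then so is $t$.
\item[($\stb$)] If $s$ is stable, then $t\ssteps t'$ for some stable $t'$ with $s\R t'$.
\end{itemize}
An \emph{$(x,y)$-bisimulation} is a relation such that both it and its converse satisfy (T) and
($y$), where ($0$) is the empty condition. The largest one is denoted by $\approx_x^y$.

We write $E\simeq_x^y F$ if for every transition $E\step\lambda E'$ there is a path
$F\ssteps F_1\step\lambda F_2\ssteps F'$ with $E'\approx_x^yF'$, such that $F=F_1$ if
$x\in\{b,\eta\}$ and $F_2=F'$ if $x\in\{b,d\}$, and likewise with $E$ and $F$ interchanged.
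\end{defi}

The index $x$ selects branching, $\eta$-, delay or weak bisimilarity. The index $y$ selects the
divergence-preserving, weakly divergence-preserving, stability-respecting or plain variant
(cf.\ \cite{Gla93a,FGL19}). The relations $\simeq_x^y$ are the rooted versions.

We abbreviate $\approx_b^\Delta$ to $\approx$ and $\simeq_b^\Delta$ to $\simeq$. Condition
($\Delta$) lies between condition (D$''$) of \cite[Proposition 2.3]{GLS20} and the divergence
condition of \cite[Definition 1]{Lut20}. By \cite{GLT09a} both characterise divergence-preserving
branching bisimilarity, so $\approx$ is that relation. It has the \emph{stuttering property}
\cite{GLT09a}: if the two ends of a $\tau$-path are related by $\approx$, then so are all its
states.

\begin{lem}\label{lem:equiv}
The relations $\approx_x^y$ and $\simeq_x^y$ are equivalences. Moreover,
${\approx}\subseteq{\approx_x^y}$ and ${\simeq_x^y}\subseteq{\approx_x^y}$.
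\end{lem}
\begin{proof}
For the first claim on $\approx_x^y$ it suffices that bisimulations compose. By (T), a finite
$\tau$-path is matched by a $\tau$-path with a related end state. From this, (T) for a composition
follows, and ($\up$) and ($\stb$) clearly compose. For ($\Delta$), let $s\R_1t\R_2u$ and let
$(s_k)$ be an infinite $\tau$-path from $s$. Iterating ($\Delta$) gives an infinite $\tau$-path
from $t$ on which infinitely many states are related to some $s_k$. Then $u\psteps u'$ for a $u'$
related to a state of that path, and $u'$ can follow the path up to the next state related to some
$s_k$. For transitivity of $\simeq_x^y$, match the first transition of a path by the root
condition and the others by (T).

The iteration above shows that ($\Delta$) implies ($\up$). If $s$ is stable and $s\approx t$, then
$t$ is not divergent, and $t\ssteps t'$ implies $s\approx t'$. So $\approx$ satisfies ($\stb$) too.
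Finally, ${\simeq_x^y}\cup{\approx_x^y}$ is an $(x,y)$-bisimulation, since the root condition
matches every $\tau$-transition by a non-empty $\tau$-path.
\end{proof}

For $(b,\Delta)$ the following proposition is the result of \cite{GLS20}. Several other cases are
in \cite{Mil89,Gla93b,LDH05}.

\begin{prop}\label{prop:congruence}
Each $\simeq_x^y$ is a congruence.
\end{prop}
\begin{proof}
Prefix and choice are immediate from the definition and Lemma~\ref{lem:equiv}. Let
$E\simeq_x^yF$, and put $\sigma=[\mu X.E/X]$ and $\rho=[\mu X.F/X]$. We show that
${\R}=\{(G\sigma,H\rho)\mid G\approx_x^yH\}$ is an $(x,y)$-bisimulation. By symmetry we need not
consider its converse. Let $G\approx_x^yH$, and apply Lemma~\ref{lem:steps}.

An old transition of $G\sigma$ is matched by applying $\rho$ to a matching path from $H$. For a new
one, we have $G\step X\nil$ and $E\step\lambda G'$. Then $H\ssteps H_1\step X\nil$, with
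$G\approx_x^yH_1$ if $x\in\{b,\eta\}$. The root condition gives a non-empty path from $F$ matching
$E\step\lambda G'$, and its image under $\rho$ can be started from $H_1\rho$. This proves (T), and
shows that new transitions are matched by non-empty paths.

An infinite $\tau$-path from $G\sigma$ has the form $(G_k\sigma)$, with $G_0=G$ and each step old or
new. If all steps are old, ($\Delta$) follows from ($\Delta$) for $G$ and $H$. Otherwise it follows
by matching the path up to and including its first new step. For ($\up$), if infinitely many steps
are new, then matching all steps gives an infinite path from $H\rho$. Otherwise we match all steps
up to and including the last new one, if any, and apply ($\up$) for $\approx_x^y$.

For ($\stb$), let $G\sigma$ be stable. Then $G$ is stable, so $H\ssteps H'$ with $H'$ stable and
$G\approx_x^yH'$. If $H'\rho$ were unstable, then $H'\step X\nil$ and $F$ would be unstable. But then
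$G\step X\nil$ and $E$ would be unstable, contradicting the stability of $G\sigma$.

Taking $G=H=H_1=X$ in the argument for new transitions now gives $\mu X.E\simeq_x^y\mu X.F$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{lr@{\;=\;}ll}
\ax B & \alpha.(\tau.(E+F)+E) & \alpha.(E+F) & \text{always}\\
\ax C & \alpha.\mu X.(\tau.(\tau.X+E)+F) & \alpha.\Delta(E+F) & \text{always}\\[1ex]
\ax H & \alpha.(\tau.E+F) & \alpha.(\tau.E+F)+\alpha.E & \text{for } x\in\{\eta,w\}\\
\ax D & \tau.E & \tau.E+E & \text{for } x\in\{d,w\}\\[1ex]
\ax L_{\up} & \alpha.(\tau.\Delta E+F) & \alpha.\Delta(\tau.\Delta E+F) & \text{for } y=\up\\
\ax L_{\stb} & \alpha.(\tau.E+F) & \alpha.\Delta(\tau.E+F) & \text{for } y=\stb\\
\ax L_0 & \alpha.E & \alpha.\Delta E & \text{for } y=0
\end{array}
\]
\caption{The laws for $(x,y)$. Here $\alpha\in A_\tau$, and $X$ is fresh.}\label{tab:laws}
\end{table}

In Table~\ref{tab:laws}, $\ax H$ and $\ax D$ are two of Milner's $\tau$-laws, and the three laws
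$\ax L_y$ are adapted from \cite{LDH05}.

\begin{defi}
We write $\vdash_x^yE=F$ if $(E,F)$ belongs to the least congruence that contains $\sim$ and all
instances of the laws for $(x,y)$.
\end{defi}

This congruence is closed under substitution, because its generators are.

\begin{prop}\label{prop:sound}
If $\vdash_x^yE=F$, then $E\simeq_x^yF$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:congruence} it suffices to check the generators. The cases of $\sim$,
$\ax H$ and $\ax D$ are immediate from the root condition. The other laws have the form
$\alpha.P=\alpha.Q$, and we need $P\approx_x^yQ$. For $\ax B$ and $\ax L_y$, a bisimulation is given
by the identity together with $(P,Q)$. For $\ax C$, add also $(\tau.P+E,Q)$.
\end{proof}

\section{The completeness proof}

Applying a law under a recursion operator changes one state of a finite transition system, and so
affects every visit to that state in the same way. A bisimulation, by contrast, may treat different
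visits differently. The task is to leave all such differences to strong bisimilarity.

In Section~\ref{sec:moves} we introduce two moves on transition systems, corresponding to $\ax B$
and $\ax C$. We prove that they generate $\approx$ together with $\sim$, first without
$\tau$-cycles in Section~\ref{sec:acyclic}, and then in general in Section~\ref{sec:cycles}.
Section~\ref{sec:coarser} adds moves for the coarser equivalences.
Section~\ref{sec:derivations} turns moves into derivations, and Section~\ref{sec:main} draws the
conclusions.

\subsection{Two moves on transition systems}\label{sec:moves}

From now on a \emph{system} has finitely many states and transitions. Its labels are arbitrary, and
those other than $\tau$ are called \emph{visible}. We write $(M,s)$ for the state $s$ of the system
$M$. States of different systems are compared in the disjoint union.

\begin{defi}
Let $u$ and $s$ be distinct states of $M$ with $u\step\tau s$. Let $h$ map $u$ to $s$ and fix all
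other states.
\begin{itemize}
\item Suppose that $s\step\lambda t$ for every transition $u\step\lambda t$ other than
 $u\step\tau s$. The \emph{$\ax B$-move} deletes $u$ and its outgoing transitions, and redirects
 its incoming transitions to $s$.
\item Suppose that $s\step\tau u$. The \emph{$\ax C$-move} replaces every transition
 $v\step\lambda w$ by $h(v)\step\lambda h(w)$, and deletes $u$. In particular, $s$ gets a loop.
\end{itemize}
Let $\conv$ be the least equivalence that contains $\sim$ and relates $(M,v)$ to $(M',h(v))$ for all
$v$ whenever a move turns $M$ into $M'$.
\end{defi}

To \emph{hide} a visible label is to rename it to $\tau$.

\begin{lem}\label{lem:moves}
Let $(M,s)\conv(N,t)$. Then $(M,s)\approx(N,t)$. Moreover, $(M,s)\conv(N,t)$ remains true when a label
is hidden in both systems.
\end{lem}
\begin{proof}
For either move, the graph of $h$ is a $(b,\Delta)$-bisimulation. Indeed, $h$ maps transitions to
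transitions, with the possible exception of $u\step\tau s$ in a $\ax B$-move, and that transition
cannot occur twice in a row. Conversely, a transition of $h(v)$ is the image of a transition that
$v$ can take after at most one $\tau$-step between $u$ and $s$.

Hiding preserves strong bisimulations, preserves the conditions for both moves, and commutes with
their effects.
\end{proof}

In particular, a chain witnessing $(M,s)\conv(N,t)$ need not use visible labels that occur in
neither $M$ nor $N$.

\subsection{Systems without $\tau$-cycles}\label{sec:acyclic}

Call a system \emph{acyclic} if it has no $\tau$-cycles, not even loops. Cycles through visible
transitions are allowed.

\begin{defi}
Let $M$ and $N$ be acyclic, and let $p$ map the states of $M$ to those of $N$. A state $v$ of $M$
is a \emph{bottom state} if it has no transition $v\step\tau w$ with $p(w)=p(v)$. We call $p$ a
\emph{covering} if
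\begin{itemize}
\item[(C1)] $v\step\lambda w$ implies $p(v)\ostep\lambda p(w)$; and
\item[(C2)] if $v$ is a bottom state and $p(v)\step\lambda t$, then $v\step\lambda w$ for some $w$
 with $p(w)=t$.
\end{itemize}
It is \emph{uniform} if it is injective on the set of targets of visible transitions of $M$.
\end{defi}

Every state has a $\tau$-path to a bottom state of its own fibre. So the graph of a covering is a
$(b,\Delta)$-bisimulation, with ($\Delta$) holding vacuously. Uniform coverings can be taken apart
into moves.

\begin{lem}\label{lem:uniform}
If $p:M\to N$ is a uniform covering, then $(M,v)\conv(N,p(v))$ for all $v$.
\end{lem}
\begin{proof}
We use induction on the number of states of $M$. If $p$ is injective, then all states are bottom
states and the graph of $p$ is a strong bisimulation.

Otherwise, since $N$ is acyclic, we can choose a state $t$ whose fibre $K=p^{-1}(t)$ has at least
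two elements, while the fibre of each $\tau$-successor of $t$ has at most one. Call a transition
from a state of $K$ \emph{outer} unless it is a $\tau$-transition into $K$.

We claim that if $v\step\lambda w$ is outer and $s\in K$ is a bottom state, then
$s\step\lambda w$. By (C1) we have $t\step\lambda p(w)$, so (C2) gives $s\step\lambda w'$ with
$p(w')=p(w)$. If $\lambda$ is visible, then $w'=w$ by uniformity. If $\lambda=\tau$, then $w'=w$ by
the choice of $t$.

Now choose a bottom state $s\in K$, and a state $u\in K\setminus\{s\}$ without $\tau$-successors in
$K\setminus\{s\}$. Obtain $M'$ by deleting $u$ and redirecting its incoming transitions to $s$, and
let $h$ be the corresponding map. If $u\step\tau s$, this is a $\ax B$-move by the claim. If not,
then $u$ is a bottom state too. By the claim, $u$ and $s$ then have the same transitions, so the
graph of $h$ is a strong bisimulation. In both cases $(M,v)\conv(M',h(v))$ for all $v$.

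Redirection stays within a fibre. It therefore preserves (C1), (C2) and uniformity, and does not
change which of the remaining states are bottom states. A $\tau$-cycle of $M'$ would lie in a single
fibre and pass through $s$, which is a bottom state. So $M'$ is acyclic. The induction hypothesis
applies to the restriction of $p$ to $M'$, and $p(h(v))=p(v)$.
\end{proof}

In the usual product of two equivalent systems, a visible transition leads to a pair of states, and
neither component determines the other. Its projections are therefore not uniform. We avoid this by
restarting, after each visible transition, with \emph{all} members of the equivalence class that has
been reached.

\begin{prop}\label{prop:acyclic}
If $s$ and $t$ are states of acyclic systems and $s\approx t$, then $s\conv t$.
\end{prop}
\begin{proof}
Since ${\sim}\subseteq{\conv}$, we may assume that both states belong to one acyclic system $N$. We
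construct a system $M$. Its states are the pairs $(f,i)$ where, for some $\approx$-class $K$ of $N$,
we have $i\in K$ and $f$ is a function from $K$ into a single $\approx$-class of $N$. For a state
$v$ of $N$, let $r(v)=(\mathrm{id},v)$, where $\mathrm{id}$ is the identity on the class of $v$.
The transitions of $(f,i)$ are as follows.
\begin{itemize}
\item $(f,i)\step\tau(g,i)$, if $(g,i)$ is a state, $g\ne f$, and $f(k)\ostep\tau g(k)$ for all
 $k\in K$.
\item $(f,i)\step\lambda r(v)$ for visible $\lambda$, if $f(i)\step\lambda v$ and every $f(k)$ with
 $k\in K$ has a $\lambda$-transition to a state equivalent to $v$.
\end{itemize}
The system $M$ is acyclic because $N$ is.

First we show that $p(f,i)=f(i)$ is a uniform covering. Condition (C1) is clear, and uniformity
holds because $p(r(v))=v$. For (C2), let $(f,i)$ be a bottom state and let $f(i)\step\lambda v$.
Call a $\tau$-transition between equivalent states \emph{inert}. If $f(i)\step\lambda v$ is inert,
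we lift it by changing $f$ at $i$ only. Suppose that it is not inert. No $f(k)$ with $k\neq i$ has
an inert transition, since that would give a $\tau$-transition of $(f,i)$ within its fibre. As
$f(k)\approx f(i)$, condition (T) and the stuttering property give transitions
$f(k)\step\lambda v_k\approx v$ for all $k\ne i$. If $\lambda$ is visible, then
$(f,i)\step\lambda r(v)$. If $\lambda=\tau$, then $(f,i)\step\tau(g,i)$, where $g(i)=v$ and
$g(k)=v_k$ for $k\ne i$. This proves (C2).

Next we show that having the same first component is a strong bisimulation on $M$. For
$\tau$-transitions this is clear. If $(f,i)\step\lambda r(v)$ with $\lambda$ visible and $j\in K$,
then $f(j)\step\lambda v'$ for some $v'\approx v$. Hence $(f,j)\step\lambda r(v')$, and $r(v)$ and
$r(v')$ have the same first component.

By Lemma~\ref{lem:uniform} we conclude that
$(N,s)\conv(M,r(s))\sim(M,r(t))\conv(N,t)$.
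\end{proof}

\subsection{Rewiring $\tau$-cycles}\label{sec:cycles}

Proposition~\ref{prop:acyclic} can also be applied to a system with $\tau$-cycles: we make enough
$\tau$-transitions visible, and hide them again afterwards. In the next proof we do this to one
system in two different ways.

\begin{lem}\label{lem:rewire}
Let $N_1$ and $N_2$ be systems with the same states, and let $K$ be a set of at least two states.
Call a $\tau$-transition with both ends in $K$ a \emph{$K$-edge}. Suppose that $N_1$ and $N_2$
differ only in their $K$-edges, and that in each system the $K$-edges make $K$ strongly connected.
Then $(N_1,s)\conv(N_2,s)$ for all $s$.
\end{lem}
\begin{proof}
Let $M$ have as states all pairs in $K\times K$ and all pairs $(s,s)$ with $s\notin K$. Its
transitions are of four kinds:
\begin{enumerate}
\item $(s,s)\step\lambda(t,t)$ for each transition $s\step\lambda t$ that is not a $K$-edge;
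\item $(i,i)\step\tau(j,k)$ whenever $i\step\tau j$ is a $K$-edge of $N_1$ and $i\step\tau k$ is a
 $K$-edge of $N_2$;
\item $(i,k)\step\tau(i',k)$ for $i\ne k$, where $i'$ is the second state of a fixed shortest path
 of $K$-edges from $i$ to $k$ in $N_1$;
\item $(i,k)\step\tau(i,k')$ for $i\ne k$, where $k'$ is the second state of a fixed shortest path
 of $K$-edges from $k$ to $i$ in $N_2$.
\end{enumerate}
Take a fresh label $c$. Obtain $M^c$ by relabelling the $\tau$-transitions of kinds 1--3 with $c$,
and obtain $N_1^c$ by relabelling all $\tau$-transitions of $N_1$ with $c$. Then $N_1^c$ is acyclic.
So is $M^c$, because a transition of kind~4 decreases the distance from $k$ to $i$ along the
$K$-edges of $N_2$.

The first projection is a covering of $N_1^c$ by $M^c$. Condition (C1) is immediate. The bottom
states are the pairs $(s,s)$. They satisfy (C2) through the transitions of kinds 1 and~2, since
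every state of $K$ has an outgoing $K$-edge in $N_2$. Hence $(M^c,(s,s))\approx(N_1^c,s)$, and
Proposition~\ref{prop:acyclic} gives $(M^c,(s,s))\conv(N_1^c,s)$. Hiding $c$, we get
$(M,(s,s))\conv(N_1,s)$.

Interchanging the roles of kinds 3 and~4 and using the second projection gives
$(M,(s,s))\conv(N_2,s)$.
\end{proof}

So far no $\ax C$-move has been used. Call a system \emph{reduced} if no $\tau$-cycle passes
through two distinct states.

\begin{cor}\label{cor:reduced}
For every $(M,s)$ there is a reduced system $N$ with a state $t$ such that $(M,s)\conv(N,t)$.
\end{cor}
\begin{proof}
Suppose that a $\tau$-cycle contains a transition $u\step\tau v$ with $u\ne v$. By
Lemma~\ref{lem:rewire}, with $K$ the set of states of the cycle, we may add $v\step\tau u$. A
$\ax C$-move then decreases the number of states. Repeat this until the system is reduced.
\end{proof}

\begin{prop}\label{prop:generated}
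On finite systems, ${\approx}={\conv}$.
\end{prop}
\begin{proof}
One inclusion is in Lemma~\ref{lem:moves}. Let $s\approx t$. By that lemma and
Corollary~\ref{cor:reduced}, we may assume that $s$ and $t$ belong to a reduced system $N$. Relabel
its loops with a fresh label $c$. The result $N^c$ is acyclic.

The relation $\approx$ of $N$ is a $(b,\Delta)$-bisimulation on $N^c$. Indeed, transitions not
labelled $c$ are matched as in $N$, omitting loops from the matching paths. Suppose that $v$ has a
loop in $N$ and $v\approx w$. Iterating ($\Delta$) gives $w\psteps w_1\psteps w_2\psteps\cdots$ with
$v\approx w_n$ for all $n$. Some $w_n$ occurs twice, and as $N$ is reduced it has a loop. So
$v\step cv$ is matched in $N^c$ by $w\ssteps w_n\step cw_n$.

Thus $(N^c,s)\conv(N^c,t)$ by Proposition~\ref{prop:acyclic}, and hiding $c$ gives
$(N,s)\conv(N,t)$.
\end{proof}

\subsection{Moves for the coarser equivalences}\label{sec:coarser}

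Each of the remaining laws corresponds to a move that only adds transitions. For these moves, $h$ is
the identity.
\begin{itemize}
\item[$\ax H$:] Given $u\step\tau t$ and a label $\kappa$, add $v\step\kappa t$ for all $v$ with
 $v\step\kappa u$.
\item[$\ax D$:] Given $u\step\kappa t$, add $v\step\kappa t$ for all $v$ with $v\step\tau u$.
\item[$\ax L_{\up}$:] Given $s\step\tau u$, where $u\ne s$ and $u$ has a loop, add a loop at $s$.
\item[$\ax L_{\stb}$:] Given $s\step\tau u$ with $u\ne s$, add a loop at $s$.
\item[$\ax L_0$:] Add a loop at any state $s$.
\end{itemize}
Let $\conv_x^y$ be the equivalence generated by $\sim$ and the moves that correspond to the laws for
$(x,y)$.

\begin{prop}\label{prop:generatedxy}
On finite systems, ${\approx_x^y}={\conv_x^y}$. A connecting chain needs no visible labels besides
those of the two given systems.
\end{prop}
\begin{proof}
For each additional move available for $(x,y)$, the identity is an $(x,y)$-bisimulation between the
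systems before and after the move. Indeed, a transition added by $\ax H$ or $\ax D$ is matched by
the two transitions that gave rise to it. A loop added by $\ax L_{\up}$ is at a state that was already
divergent, and one added by $\ax L_{\stb}$ is at a state that was already unstable. With
Lemmas~\ref{lem:equiv} and~\ref{lem:moves} this gives ${\conv_x^y}\subseteq{\approx_x^y}$.

Conversely, let $s\approx_x^yt$. By Corollary~\ref{cor:reduced}, we may assume that both states
belong to one reduced system. Apply the available $\ax H$- and $\ax D$-moves until they add nothing.
The system remains reduced. Then adjust its loops as follows.
\begin{itemize}
\item If $y=0$, add a loop at every state.
\item If $y=\up$, add a loop at every divergent state. This is possible because every divergent
 state has a $\tau$-path to a loop.
\item If $y=\stb$, use inverse $\ax L_{\stb}$-moves to remove the loop from every state that has
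 another $\tau$-successor.
\end{itemize}
We show that $\approx_x^y$ is a $(b,\Delta)$-bisimulation on the resulting system. Then
Proposition~\ref{prop:generated} finishes the proof, and the remark after Lemma~\ref{lem:moves}
gives the claim about labels.

Consider a matching path $w\ssteps w_1\ostep\lambda w_2\ssteps w'$ as in (T). Saturation gives
$w_1\ostep\lambda w'$ if $x=\eta$, and $w\ostep\lambda w'$ if $x\in\{d,w\}$. Adding or removing loops
does not affect this. So (T) holds in its form for $b$.

For ($\Delta$) we may assume $y\neq\Delta$. Let $v\approx_x^yw$ and let $(v_k)$ be an infinite
$\tau$-path from $v$. If $y\in\{0,\up\}$, then $w$ has a loop, and we are done. If $y=\stb$, then some
$v_k$ has a loop, and hence no other $\tau$-successor. By (T), $w\ssteps w'$ for some
$w'\approx_x^yv_k$. Since $v_k$ has no $\tau$-path to a stable state, $w'$ is not stable; say
$w'\step\tau w''$. A path from $v_k$ that matches this step can only end in $v_k$. So
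$v_k\approx_x^yw''$ and $w\psteps w''$.
\end{proof}

\subsection{From moves to derivations}\label{sec:derivations}

Fix $(x,y)$ and write $\vdash$ for $\vdash_x^y$. The next lemma uses uniqueness of solutions only
for strong bisimilarity.

\begin{lem}\label{lem:replace}
Let $V_i=E_i$ and $V_i=F_i$ ($1\le i\le n$) be specifications with $\vdash E_i=F_i$ for all $i$. If
$(P_i)$ and $(Q_i)$ are their respective solutions up to $\sim$, then $\vdash P_i=Q_i$ for all $i$.
\end{lem}
\begin{proof}
Solutions are unique up to $\sim$, so we may assume that both are obtained by elimination.
Elimination builds them from the right-hand sides by the same sequence of substitutions and
recursion operators. Both operations preserve provable equality.
\end{proof}

Let $M$ be a system with labels in $A_\tau\cup\Vars$. We choose expressions $\code v_M$, for the
states $v$ of $M$, such that
\[
 \code v_M\;\sim\;\sum_{v\step\lambda w}\lambda.\code w_M .
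\]
They exist and are unique up to $\sim$. The expression $\code v_M$ behaves like $v$, except that it
stops after a transition labelled with a variable. Hence strongly bisimilar states get strongly
bisimilar expressions. If $M$ is the system reachable from an expression $E$, then
$\code E_M\sim E$.

\begin{lem}\label{lem:derive}
Let $M$ and $N$ have labels in $A_\tau\cup\Vars$. If $(M,v)\approx_x^y(N,w)$, then
$\vdash\alpha.\code v_M=\alpha.\code w_N$ for all $\alpha\in A_\tau$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:generatedxy}, it suffices to treat a single move from $M$ to $N$, with
$w=h(v)$. Take a fresh variable $V_{\lambda,z}$ for each state $z$ of $M$ and each label $\lambda$
that occurs in $M$ or equals $\alpha$. Let $[z]$ be the sum of the variables $V_{\lambda,z'}$ with
$z\step\lambda z'$ in $M$. Start from the equations
\[
 V_{\lambda,z}=\lambda.[z].
\]
We form a \emph{left} and a \emph{right} specification by changing the right-hand sides listed
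below. The states $u,s,t$ and the label $\kappa$ are those in the definition of the move, and
$\lambda$ ranges over all the labels considered. Furthermore, $G$ is $[u]$ without the summand
$V_{\tau,s}$, and $G'$ is $[s]$ without the summand $V_{\tau,u}$.
\[
\begin{array}{llll}
\text{move} & \text{variable} & \text{left} & \text{right}\\\hline
\ax B & V_{\lambda,u} & \lambda.(\tau.(G+[s])+G) & \lambda.(G+[s])\\
\ax C & V_{\lambda,u} & \lambda.\mu X.(\tau.(\tau.X+G')+G) & \lambda.\Delta(G'+G)\\
      & V_{\lambda,s} & \lambda.\mu X.(\tau.(\tau.X+G)+G') & \lambda.\Delta(G+G')\\
\ax L_{\up} & V_{\lambda,s} & \lambda.(\tau.\Delta[u]+[s]) & \lambda.\Delta(\tau.\Delta[u]+[s])\\
\ax L_{\stb} & V_{\lambda,s} & \lambda.(\tau.[u]+[s]) & \lambda.\Delta(\tau.[u]+[s])\\
\ax L_0 & V_{\lambda,s} & \lambda.[s] & \lambda.\Delta[s]\\
\ax H & V_{\kappa,u} & \kappa.(\tau.[t]+[u]) & \kappa.(\tau.[t]+[u])+\kappa.[t]\\
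\ax D & V_{\tau,u} & \tau.(\kappa.[t]+[u]) & \tau.(\kappa.[t]+[u])+\kappa.[t]
\end{array}
\]
In each row the two entries are provably equal. If the outer label is a variable, this is trivial.
Otherwise the row is an instance of the law named, except for the last row, which is an instance of
\[
 \tau.(\kappa.E+F)=\tau.(\kappa.E+F)+\kappa.E. \tag{$\ax D'$}
\]
This follows from $\ax D$ and the idempotence of $+$.

The left specification is solved by $V_{\lambda,z}:=\lambda.\code z_M$. Under this assignment each
$[z]$ becomes $\code z_M$ up to $\sim$, and each changed right-hand side merely displays some
transitions of $M$. Where a recursion operator occurs we use uniqueness of solutions. For $\ax C$,
for example, $\code u_M$ solves $X=\tau.(\tau.X+G')+G$.

For $\ax B$, $\ax C$ and $\ax L_y$, the right specification is solved by
$V_{\lambda,z}:=\lambda.\code{h(z)}_N$. Under this assignment $[z]$ becomes $\code z_N$ for every
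$z$ whose equations are unchanged. For $\ax B$, all summands of $G$ occur in $[s]$, so $G+[s]$ becomes
$\code s_N$. For $\ax C$ and $\ax L_y$, the argument of the outer $\Delta$ lists all transitions of
$s$ in $N$, except possibly its loop. So that $\Delta$-expression becomes $\code s_N$, by uniqueness
of solutions. Lemma~\ref{lem:replace}, applied at $V_{\alpha,v}$, now gives the result.

For $\ax H$ and $\ax D$, we assign $\lambda.\code z_N$ to $V_{\lambda,z}$, except that the one changed
variable receives the extra summand $\kappa.\code t_N$. Then every $[z]$ becomes $\code z_N$, so this
assignment solves the right specification. Substituting the two solutions into $\alpha.[v]$ and
applying Lemma~\ref{lem:replace} gives the result.
\end{proof}

\subsection{The main results}\label{sec:main}

\begin{thm}\label{thm:main}
For all $x\in\{b,\eta,d,w\}$, all $y\in\{\Delta,\up,\stb,0\}$ and all expressions $E$ and $F$,
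\[
 E\simeq_x^yF\quad\text{if, and only if,}\quad\vdash_x^yE=F.
\]
In particular, rooted divergence-preserving branching bisimilarity is the least congruence that
contains strong bisimilarity and satisfies $\ax B$ and $\ax C$.
\end{thm}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Let $E\simeq_x^yF$ and $E\step\lambda E'$, and take a path
$F\ssteps F_1\step\lambda F_2\ssteps F'$ as in the root condition.

A transition $G\step\tau G'$ gives $G\sim\tau.G'+G$. Hence $\vdash G=G+G'$ if $\ax D$ is available, and
$\vdash\lambda.G=\lambda.G+\lambda.G'$ if $\ax H$ is available. The part $F\ssteps F_1$ of the path is
empty unless $\ax D$ is available, and $F_2\ssteps F'$ is empty unless $\ax H$ is. Since
$F_1\sim F_1+\lambda.F_2$, we obtain $\vdash F=F+\lambda.F'$.

As $E'\approx_x^yF'$, we have $\vdash\lambda.E'=\lambda.F'$, by Lemma~\ref{lem:derive} if
$\lambda\in A_\tau$, and trivially otherwise. So $\vdash F=F+\lambda.E'$. Now $E$ is strongly bisimilar
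to the finite sum of all these $\lambda.E'$, whence $\vdash F=F+E$. By symmetry $\vdash E=E+F$, and thus
$\vdash E=F$.
\end{proof}

\begin{cor}
Every sound and complete equational axiomatisation of $\sim$, such as that of \cite{BET93}, becomes
a sound and complete equational axiomatisation of $\simeq_x^y$ when the laws for $(x,y)$ are
added.\qed
\end{cor}

\begin{prop}
Neither $\ax B$ nor $\ax C$ can be omitted from the axiomatisation of $\simeq$.
\end{prop}
\begin{proof}
An expression contains $\tau$ exactly when it can reach a $\tau$-transition. So the relation ``both or
neither contain $\tau$'' is a congruence that includes $\sim$ and $\ax C$. It does not relate
$a.\tau.\nil$ and $a.\nil$ for $a\in A$.

For $\ax C$, strengthen (T) for $(b,0)$ by requiring that a single state $t_1$, with
$t\ssteps t_1$ and $s\R t_1$, serves for all transitions of $s$. Such bisimulations compose. The
proof of Proposition~\ref{prop:congruence} applies to them, with one $H_1$ for all old and new
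transitions. So the associated rooted relation is a congruence, and it includes $\sim$ and $\ax B$.
It does not relate $a.\mu X.(\tau.(\tau.X+Y)+Z)$ and $a.\Delta(Y+Z)$, because only the latter reaches a
state that has both a $Y$- and a $Z$-transition.
\end{proof}

Finally, let $A$ be finite, and let $\varphi$ be a sentence of the modal $\mu$-calculus with
modalities $\langle\alpha\rangle$ and $[\alpha]$ for $\alpha\in A_\tau$. We say that $\approx_x^y$
\emph{preserves} $\varphi$ if any two equivalent states of finite systems over $A_\tau$ agree on
$\varphi$. We use the following facts \cite{EJ99,Wil01}. Sentences translate into alternating parity
automata of polynomial size, which may change state without moving in the structure. These automata
are closed under Boolean operations at polynomial cost. Their nonemptiness is decidable in
exponential time, and a nonempty one accepts a finite structure.

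\begin{thm}\label{thm:exptime}
For each $(x,y)$ it is EXPTIME-complete to decide, given $A$ and $\varphi$, whether $\approx_x^y$
preserves $\varphi$.
\end{thm}
\begin{proof}
Let $\Lambda$ consist of the trivial laws $\alpha.X_1=\alpha.X_1$ and the laws for $(x,y)$, with
$\ax D'$ in place of $\ax D$. Each is taken once for every choice of action, and with variables
$X_1,X_2$ in place of $E,F$. In these laws, $X_1$ and $X_2$ occur only under prefixes. Let $\mathcal G$
be the set of expressions reachable from their sides. Both $\Lambda$ and $\mathcal G$ have size
$O(|A|)$.

A \emph{diagram} is a finite structure with two edge relations $\step1$ and $\step2$, in which each
node carries a subset of $\Lambda$. For a node $n$, let $\theta_n$ substitute
$\sum_{n\step im}V_m$ for $X_i$ ($i=1,2$). The \emph{left specification} of the diagram equates $V_n$
with the sum of all $L\theta_n$ such that $n$ carries a law $L=R$. Its \emph{left reading} is the
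system with states $(n,G)$, for nodes $n$ and $G\in\mathcal G$, and transitions
\[
\begin{array}{ll}
(n,G)\step\alpha(n,G') & \text{if } G\step\alpha G',\\
(n,G)\step\alpha(m,G') & \text{if } G\step{X_i}\nil,\ n\step im,\ m\text{ carries }L=R,
 \text{ and } L\step\alpha G'.
\end{array}
\]
The state $(n,G)$ is strongly bisimilar to $G\theta_n$ with the solution of the left specification
substituted. The right specification and reading use the right-hand sides of the laws instead.

Call a node $n$ a \emph{witness} if it carries exactly one law, this law has the form
$\tau.G=\tau.G'$, and $\varphi$ distinguishes $(n,G)$ in the left reading from $(n,G')$ in the right
reading. We claim that $\varphi$ is preserved if, and only if, no diagram has a witness.

Given a witness, let $P$ and $Q$ be expressions for these two states. Lemma~\ref{lem:replace} gives
$\vdash_x^y\tau.P=\tau.Q$. So $P\approx_x^y\tau.P\approx_x^y\tau.Q\approx_x^yQ$, and $\varphi$ is not
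preserved. Conversely, suppose that $\varphi$ is not preserved. Since $\sim$ preserves $\varphi$,
Proposition~\ref{prop:generatedxy} yields a single move and a state $v$ such that $\varphi$
distinguishes $v$ from $h(v)$. The two specifications in the proof of Lemma~\ref{lem:derive}, with
$\alpha=\tau$, are the left and right specifications of a diagram whose nodes are their variables.
For $\ax B$, $\ax C$ and $\ax L_y$, the node $V_{\tau,v}$ is a witness. For $\ax H$ and $\ax D$, an
additional node with right-hand side $\tau.[v]$ in both specifications is one. This proves the claim.

An alternating parity automaton can evaluate $\varphi$ in the left reading while running on the
diagram. Its states are pairs $(\psi,G)$ of a subformula and an element of $\mathcal G$. Boolean
connectives, fixed points and priorities are treated as usual, leaving $G$ unchanged. From
$(\langle\alpha\rangle\psi,G)$ it existentially chooses a transition according to the two clauses
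above. It stays at its node or follows one edge, and continues in $(\psi,G')$. Box modalities are
dual, and the right reading is handled in the same way. Hence the witnesses are recognised by an
automaton of polynomial size, and their existence is decidable in exponential time.

For hardness, let $\psi$ be a sentence with only visible actions in its modalities. Satisfiability of
such sentences is EXPTIME-hard \cite{FL79}, as propositions can be coded by actions. If $\psi$ is
unsatisfiable, then $\psi\wedge\langle\tau\rangle\top$ is trivially preserved. Otherwise $\psi$ holds at
a state $s$ of a finite system without $\tau$-transitions. Add a state $u$ with the same transitions as
$s$ and with $u\step\tau s$. Then $u\approx s$, and $\psi\wedge\langle\tau\rangle\top$ holds at $u$ but
not at $s$.
\end{proof}

\end{document}
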